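\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sL}{\mathscr L}
\newcommand{\ve}{{\bm e}}
\newcommand{\vm}{{\bm m}}
\newcommand{\vu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
\newcommand{\vxi}{{\bm\xi}}
\newcommand{\vo}{{\bm 0}}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hP}{\widehat P}
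\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of spherical equidistribution\\ for marked lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose the points of a Euclidean lattice are marked by a random field that is strongly mixing at a super-logarithmic rate. Marklof and Vinogradov showed that large spheres then equidistribute in the space of marked lattices, for every lattice and almost every marking. We give a short proof of their theorem. Apart from the known equidistribution of unmarked lattices, the only geometric input is the size of a spherical cap. A separate argument shows that the condition on the mixing rate can be dropped.
\end{abstract}

\section{Introduction}

Take an affine lattice in $\R^d$, rotate it at random, and then contract one axis while expanding the others so that volume is preserved. As the distortion grows, the resulting random lattice converges in law. This was proved by Marklof and Str\"ombergsson \cite{MS} by means of Ratner's theory \cite{Ratner}, and it underlies their work on free path lengths in the periodic Lorentz gas. To allow for crystals with defects, Marklof and Vinogradov \cite{MV} attached a random mark to each lattice point. Their main theorem states that, if the marks mix fast enough, then convergence persists for almost every fixed marking, and the marks in the limit are independent. Related results are the almost sure Boltzmann--Grad limit for Poisson scatterers \cite{BBS}, and El-Baz's theorem for adelic lattices \cite{EB}, which holds at every point of the fiber.

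The purpose of this note is to give a short proof of the theorem of Marklof and Vinogradov in its full generality. Their proof is the only earlier one we know. It embeds the space of marked lattices in a space of measures and establishes convergence of the finite-dimensional distributions of the associated point processes. This requires Siegel's mean value formula, tail bounds for lattice point counts \cite{M00}, and estimates for the probability that a random lattice has two points in a thin slab \cite[Lemmas 7.12, 7.13]{MS}.

We need none of these tools, for two reasons. First, weak convergence follows from a one-sided inequality for open sets (cf.\ \cite[Section 2]{Bill}), and one can decide whether a marked lattice lies in a basic open set by reading a bounded number of marks. Second, the mark at any given site is read only if the direction of contraction falls in one of two exponentially small caps. A union bound then shows that the sites read are usually far from the origin, from each other, and from those read in an independently chosen direction. That is all the mixing hypothesis asks for. The second observation is analogous to the notion of small revealment for Boolean functions \cite{SS}.

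We keep the outline of \cite{MV}: find the mean, bound the variance using two independent directions, sum along arithmetic progressions of times, and fill in the gaps. Such second moment arguments are also standard for walks in random environments \cite{BS}. Like \cite{MV}, we take the unmarked theorem of \cite{MS} as given; it is the special case in which there is only one mark. No result of \cite{MV} is used.

Section \ref{sec:lattice} recalls the unmarked theorem and proves the cap estimate, and Section \ref{sec:marked} introduces marked lattices and our test sets. The mean and variance are estimated in Section \ref{sec:mean}. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:slow}, which is not needed for that proof, extends it to strongly mixing fields with no rate.

\section{Spherical averages of unmarked lattices}\label{sec:lattice}

Our setting is that of \cite{MV}. Let $d\ge2$, $G_0=\SL(d,\R)$ and $\Gamma_0=\SL(d,\Z)$. The group $G=G_0\ltimes\R^d\supset G_0$ acts on row vectors by $\vx(M,\vxi)=\vx M+\vxi$. With $\Gamma=\Gamma_0\ltimes\Z^d$, the point $\Gamma g$ of $X=\Gamma\backslash G$ represents the affine lattice $\Z^dg$.

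Fix $\vxi\in\R^d$ and $M\in G_0$. If $\vxi\notin\Q^d$, let $X_\vxi=X$ and let $\tmu_\vxi$ be its $G$-invariant probability measure. If $\vxi\in\Q^d$, let $X_\vxi$ be the closed orbit $\Gamma\backslash\Gamma(1,\vxi)G_0$ and let $\tmu_\vxi$ be its $G_0$-invariant probability measure. We identify $X_\vo$ with $\Gamma_0\backslash G_0$.

Let $U\subset\R^{d-1}$ be bounded and open, and let $E\colon U\to\SO(d)$ be a smooth map such that $\vv(\vu)=\ve_1E(\vu)^{-1}$ is injective with Lipschitz inverse. As in \cite{MV}, we also take $\partial U$ to be null and $\overline{\vv(U)}\subset\{x_1>0\}$, although our arguments use neither condition. Put
\[
\Phi^t=\diag(e^{-(d-1)t},e^t,\dots,e^t),\qquad g_t(\vu)=(1,\vxi)ME(\vu)\Phi^t\qquad(t\ge0).
\]
The letter $\lambda$ always denotes an absolutely continuous Borel probability measure on $U$.

\begin{theorem}[{\cite[Section 5]{MS}}]\label{th:MS}
For every $\lambda$ and every bounded continuous $f\colon X_\vxi\to\R$,
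\[
\lim_{t\to\infty}\int_U f(\Gamma g_t(\vu))\,d\lambda(\vu)=\int f\,d\tmu_\vxi .
\]
\end{theorem}

\begin{lemma}\label{lem:cap}
Let $\lambda$ have bounded density and let $c,R>0$. Uniformly for $\|\vx\|\ge c$ and $t\ge0$,
\[
\lambda\{\vu:\|\vx ME(\vu)\Phi^t\|\le R\}\ll e^{-(d-1)t}.
\]
\end{lemma}

\begin{proof}
Put $\vy=\vx M$, so that $\|\vy\|\gg1$. If $\|\vy E(\vu)\Phi^t\|\le R$, then $\vy E(\vu)$ is within $Re^{-t}$ of the line $\R\ve_1$, that is, $\vy$ is within $Re^{-t}$ of the line $\R\vv(\vu)$. Hence $\vv(\vu)$ is within $2Re^{-t}/\|\vy\|$ of one of the points $\pm\vy/\|\vy\|$. As $\vv^{-1}$ is Lipschitz, this confines $\vu$ to two subsets of $\R^{d-1}$ of diameter $O(e^{-t})$.
\end{proof}

\section{Marked lattices and test sets}\label{sec:marked}

Let the space of marks $Y$ be any second countable topological space (in \cite{MV} it is also locally compact and Hausdorff), and give $\Omega=Y^{\Z^d}$ the product topology. The space of marked lattices is the topological quotient
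\[
\cX=\Gamma\backslash(G\times\Omega),\qquad\text{where}\quad\gamma(g,\omega)=(\gamma g,\omega_\gamma),\quad\omega_\gamma(\vm)=\omega(\vm\gamma).
\]
Let $\cX_\vxi$ be the subspace lying over $X_\vxi$. For a Borel set $A\subset\cX$ we write $A_g=\{\omega:\Gamma(g,\omega)\in A\}$ for its fiber over $g$. The spherical average with marking $\omega$ is the probability measure
\[
P_t^\omega A=\lambda\{\vu:\omega\in A_{g_t(\vu)}\}.
\]
Given Borel probability measures $\rho,\rho_0$ on $Y$, let $\nu_\rho$ be the product measure $\rho^{\Z^d}$, and let $\nu_{\rho_0,\rho}$ be the same product with the factor at $\vo$ replaced by $\rho_0$. These are invariant under $\Gamma$ and $\Gamma_0$ respectively, so we may define
\[
\tmu_{\vxi,\rho}A=\int_{\Gamma\backslash G}\nu_\rho(A_g)\,d\tmu_\vxi(g),\qquad
\tmu_{0,\rho_0,\rho}A=\int_{\Gamma_0\backslash G_0}\nu_{\rho_0,\rho}(A_g)\,d\tmu_\vo(g).
\]

A random field is given by its law $\nu$, a Borel probability measure on $\Omega$. For $J\subset\Z^d$ let $\sB_J$ be the $\sigma$-algebra generated by the marks $\omega(\vm)$, $\vm\in J$. Write $\sep(J,J')$ for the Euclidean distance between $J$ and $J'$, which is infinite if either set is empty. Set
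\begin{align*}
\alpha(s)&=\sup\big\{|\nu(C\cap C')-\nu(C)\nu(C')|:C\in\sB_J,\ C'\in\sB_{J'},\ \sep(J,J')\ge s\big\},\\
\beta(s)&=\sup\big\{|\nu\{\omega(\vm)\in B\}-\rho(B)|:B\subset Y\text{ Borel},\ \|\vm\|\ge s\big\}.
\end{align*}
The field has \emph{asymptotic distribution} $\rho$ if $\beta(s)\to0$ as $s\to\infty$, and is \emph{strongly mixing} if $\alpha(s)\to0$. It is \emph{slog-mixing} if $\sum_{n\ge0}\alpha(e^{\delta n})<\infty$ for every $\delta>0$. Since $\alpha$ is non-increasing, slog-mixing implies strong mixing.

If $\vxi\in\Z^d$, then $\Gamma((1,\vxi)g,\omega)=\Gamma(g,\omega(\,\cdot-\vxi))$, and translating the field preserves the three properties just defined. We therefore assume in all proofs that $\vxi\notin\Z^d$ or $\vxi=\vo$. In the second case the mark at the origin never moves, and we set it aside until the last step. To treat both cases together, put
\[
(H,\Lambda,I)=\begin{cases}(G,\Gamma,\Z^d)&(\vxi\notin\Z^d),\\(G_0,\Gamma_0,\Z^d\setminus\{\vo\})&(\vxi=\vo),\end{cases}
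\qquad\cZ=\Lambda\backslash(H\times Y^I).
\]
The group $H$ acts on $\cZ$ by right multiplication in the first coordinate. For Borel $A\subset\cZ$ and $g\in H$ write $A_g=\{\omega\in\Omega:\Lambda(g,\omega|_I)\in A\}$ and
\[
\hP_t^\omega A=\lambda\{\vu:\omega\in A_{g_t(\vu)}\},\qquad
\hmu A=\int_{\Lambda\backslash H}\nu_\rho(A_g)\,d\tmu_\vxi(g).
\]
For $\vxi\notin\Z^d$ the objects $\cZ$, $\hP_t^\omega$, $\hmu$ are just $\cX$, $P_t^\omega$, $\tmu_{\vxi,\rho}$.

\begin{lemma}\label{lem:test}
There is a countable family $\sA$ of open subsets of $\cZ$ with the following properties.
\begin{enumerate}
\item[(i)] Every open subset of $\cZ$ is the union of an increasing sequence in $\sA$.
\item[(ii)] For each $A\in\sA$ there are $k$ and $R$ such that every fiber $A_g$, $g\in H$, is a Boolean combination of at most $k$ events $\{\omega(\vm)\in B\}$, where $B\subset Y$ is open, $\vm\in I$ and $\|\vm g\|\le R$.
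\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ is discrete, $H\times Y^I$ has a countable base of sets
\[
W\times\{\omega:\omega(\vm)\in B_\vm\text{ for all }\vm\in S\},
\]
where $S\subset I$ is finite, the $B_\vm$ are open, and $W$ is open and relatively compact with pairwise disjoint translates $\gamma W$, $\gamma\in\Lambda$. The projection to $\cZ$ is open, so the images of these sets form a base of $\cZ$. Let $\sA$ consist of their finite unions. Then (i) holds.

It suffices to check (ii) for a single image $A$. If $\Lambda g$ misses $W$, then $A_g$ is empty. Otherwise $\gamma g\in W$ for exactly one $\gamma\in\Lambda$, and
\[
A_g=\{\omega:\omega(\vm\gamma)\in B_\vm\text{ for all }\vm\in S\}.
\]
The points $(\vm\gamma)g$ lie in the bounded set $SW$, which does not depend on $g$.
\end{proof}

\section{Spherical averages of marked lattices: mean and variance}\label{sec:mean}

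In this section we fix $A\in\sA$, with $k$ and $R$ as in Lemma \ref{lem:test}, and a measure $\lambda$ with bounded density. The symbols $\EE$ and $\Var$ refer to $\omega$ with law $\nu$. Implied constants may depend on $A$, $\lambda$ and the data of Section \ref{sec:lattice}.

Write $A_t(\vu)=A_{g_t(\vu)}$, and let $J_t(\vu)\subset I$ be the set of at most $k$ sites in the above description of this fiber. Thus $A_t(\vu)\in\sB_{J_t(\vu)}$, and by construction $\{\vu:\vm\in J_t(\vu)\}$ is open for each $\vm$. If $\vm\in J_t(\vu)$, then $\|(\vm+\vxi)ME(\vu)\Phi^t\|\le R$. Since $I+\vxi$ is bounded away from $\vo$, Lemma \ref{lem:cap} shows that this has probability $O(e^{-(d-1)t})$, uniformly in $\vm$. Summing over the sites within distance $s\ge1$ of a finite set $J\subset\Z^d$ gives
\begin{equation}\label{eq:key}
\lambda\{\vu:\sep(J,J_t(\vu))<s\}\ll \#J\cdot s^de^{-(d-1)t}.
\end{equation}

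\begin{prop}\label{prop:mean}
If the field is strongly mixing with asymptotic distribution $\rho$, then
\[
\liminf_{t\to\infty}\EE\,\hP_t^\omega A\ge\hmu A.
\]
\end{prop}

\begin{prop}\label{prop:var}
For all $s\ge1$ and $t\ge0$,
\[
\Var\hP_t^\omega A\le\alpha(s)+O(s^de^{-(d-1)t}).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Fix $s\ge1$. Call $\vu$ \emph{good} if the sites in $J_t(\vu)$ are at distance at least $s$ from $\vo$ and from each other. Each of these two conditions fails with probability $O(s^de^{-(d-1)t})$. For the first, take $J=\{\vo\}$ in \eqref{eq:key}. For the second, note that the difference $\vx$ of two sites in $J_t(\vu)$ satisfies $\|\vx ME(\vu)\Phi^t\|\le2R$, and apply Lemma \ref{lem:cap} to each $\vx\in\Z^d$ with $0<\|\vx\|<s$.

Let $\vu$ be good. By Lemma \ref{lem:test}(ii), $A_t(\vu)$ is a disjoint union of at most $2^k$ cylinders $C=\bigcap_{\vm\in J_t(\vu)}\{\omega(\vm)\in B_\vm\}$ with $B_\vm$ Borel. Splitting off one site at a time, and then replacing each marginal by $\rho$, we get $|\nu(C)-\nu_\rho(C)|\le k\alpha(s)+k\beta(s)$. Hence
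\[
\int_U\big|\nu(A_t(\vu))-\nu_\rho(A_t(\vu))\big|\,d\lambda(\vu)\le2^kk\big(\alpha(s)+\beta(s)\big)+O(s^de^{-(d-1)t}).
\]
Letting $t\to\infty$ and then $s\to\infty$, we see that the left side tends to zero. So, by Fubini's theorem,
\[
\EE\,\hP_t^\omega A=\int_U f(\Lambda g_t(\vu))\,d\lambda(\vu)+o(1),\qquad\text{where } f(\Lambda g)=\nu_\rho(A_g).
\]
Since $A$ is open, Fatou's lemma shows that $f$ is lower semicontinuous. By Theorem \ref{th:MS} and the portmanteau theorem, the lower limit of the integral is at least $\int f\,d\tmu_\vxi=\hmu A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
By Fubini's theorem the variance equals
\[
\int_U\int_U\big[\nu(A_t(\vu)\cap A_t(\vu'))-\nu(A_t(\vu))\,\nu(A_t(\vu'))\big]\,d\lambda(\vu')\,d\lambda(\vu).
\]
The integrand is at most $\alpha(s)$ if $\sep(J_t(\vu),J_t(\vu'))\ge s$, and at most $1$ otherwise. For each $\vu$, apply \eqref{eq:key} with $J=J_t(\vu)$ to the inner integral.
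\end{proof}

\section{Spherical averages of marked lattices: almost sure convergence}\label{sec:main}

We can now prove the theorem of Marklof and Vinogradov \cite[Main Theorem 5.1]{MV}.

\begin{maintheorem}\label{th:main}
Let $\vxi\in\R^d$ and $M\in G_0$, and let $\nu$ be the law of a slog-mixing field with asymptotic distribution $\rho$. There is a set $\Omega_0$ of full $\nu$-measure with the following property. For all $\omega\in\Omega_0$ and all absolutely continuous Borel probability measures $\lambda$ on $U$, the measures $P_t^\omega$ converge weakly on $\cX_\vxi$ as $t\to\infty$. The limit is $\tmu_{\vxi,\rho}$ if $\vxi\notin\Z^d$, and $\tmu_{0,\rho_0,\rho}$ with $\rho_0=\delta_{\omega(-\vxi)}$ if $\vxi\in\Z^d$.
\end{maintheorem}

\begin{proof}
Let $A\in\sA$, let $\lambda$ have bounded density, and let $\delta>0$. Proposition \ref{prop:var} with $s=e^{t/4}$ gives $\Var\hP_t^\omega A\le\alpha(e^{t/4})+O(e^{-t/2})$, which is summable over $t\in\delta\N$. By Chebyshev's inequality and the Borel--Cantelli lemma,
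\begin{equation}\label{eq:as}
Z_n(\omega):=\hP_{n\delta}^\omega A-\EE\,\hP_{n\delta}^\omega A\longrightarrow0\qquad\text{for $\nu$-almost every $\omega$.}
\end{equation}
In view of Proposition \ref{prop:mean}, almost every $\omega$ therefore satisfies
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\hP_{n\delta}^\omega A\ge\hmu A.
\end{equation}

As $L^1(U)$ is separable, there is a countable family $\sL$ of probability measures with bounded densities that is dense, in total variation, in the set of all $\lambda$. Let $\Omega_0$ be the set of $\omega$ for which \eqref{eq:liminf} holds for all $A\in\sA$, all $\lambda\in\sL$ and all rational $\delta>0$. Then $\nu(\Omega_0)=1$. Fix $\omega\in\Omega_0$. Changing $\lambda$ changes $\hP_t^\omega A$ by at most the total variation distance, so \eqref{eq:liminf} holds for every $\lambda$. By Lemma \ref{lem:test}(i) it then holds for every open $A\subset\cZ$.

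To pass to continuous time, let $V\subset\cZ$ be open and put
\[
V_\delta=\{z\in\cZ:z\Phi^r\in V\text{ for all }r\in[0,\delta]\}.
\]
These sets are open because $[0,\delta]$ is compact, and they increase to $V$ as $\delta\downarrow0$. For $n\delta\le t\le(n+1)\delta$ we have $\hP_t^\omega V\ge\hP_{n\delta}^\omega V_\delta$. Applying \eqref{eq:liminf} to $V_\delta$ and letting $\delta\downarrow0$ through the rationals, we obtain
\begin{equation}\label{eq:open}
\liminf_{t\to\infty}\hP_t^\omega V\ge\hmu V\qquad\text{for every open }V\subset\cZ.
\end{equation}
This is the portmanteau criterion for weak convergence. (It suffices on any topological space: for continuous $0\le f\le1$, integrate over the open sets $\{f>c\}$ using Fatou's lemma, and do the same for $1-f$.)

If $\vxi\notin\Z^d$, the measures in \eqref{eq:open} are $P_t^\omega$ and $\tmu_{\vxi,\rho}$. They are carried by $\cX_\vxi$, so \eqref{eq:open} holds for the open sets of this subspace, and we are done. If $\vxi=\vo$, consider the continuous map $\cZ\to\cX_\vo$ that gives the origin the fixed mark $\omega(\vo)$. It sends $\hP_t^\omega$ to $P_t^\omega$, and $\hmu$ to $\tmu_{0,\rho_0,\rho}$ with $\rho_0=\delta_{\omega(\vo)}$. Continuous maps preserve weak convergence, so the proof is complete.
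\end{proof}

\section{Fields with arbitrarily slow mixing}\label{sec:slow}

The coefficient $\alpha$ of \cite{MV} places no restriction on the size or shape of $J$ and $J'$. Conditions of this kind are known to be strong; see Bradley \cite{Bradley} for stationary fields. So far we have applied it only to sets of bounded size. Using it for large sets makes the rate unnecessary.

\begin{theorem}\label{th:slow}
Theorem \ref{th:main} holds for every strongly mixing field with asymptotic distribution~$\rho$.
\end{theorem}

We will replace the average over directions by an average over a finite random sample, as T\'oth \cite{Toth} does for the random Lorentz gas. Taking two such samples shows that the tail of the sequence $(Z_n)$ is nearly independent of itself.

\begin{proof}
The rate was used only for \eqref{eq:as}, so we fix $A$, $\lambda$, $\delta$ as there and prove \eqref{eq:as} again. Letting $t\to\infty$ and then $s\to\infty$ in Proposition \ref{prop:var} shows that $Z_n\to0$ in probability.

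Choose independent points $\vu^i_{n,j}$ with law $\lambda$, for $i\in\{1,2\}$, $n\ge1$ and $1\le j\le n^4$. Put
\[
Z_n^i=\frac1{n^4}\sum_{j}\Big(\mathbf 1_{A_{n\delta}(\vu^i_{n,j})}-\nu\big(A_{n\delta}(\vu^i_{n,j})\big)\Big),\qquad
J_n^i=\bigcup_jJ_{n\delta}(\vu^i_{n,j}).
\]
For a given sample, $Z_n^i$ is a $\sB_{J_n^i}$-measurable function on $\Omega$. For a given $\omega$, it is an average of $n^4$ independent variables in $[-1,1]$ with mean $Z_n(\omega)$. Hence the expectation of $\|Z_n^i-Z_n\|_{L^1(\nu)}$ over the sample is at most $n^{-2}$. Next, condition on whichever of $J_n^1$, $J_l^2$ has the smaller lower index (on either if $n=l$). By \eqref{eq:key}, the probability that $\sep(J_n^1,J_l^2)<s$ is
\[
O\big(n^4l^4s^de^{-(d-1)\delta\max(n,l)}\big).
\]
This is summable over $(n,l)$, so almost surely, for each $s\in\N$, only finitely many pairs are that close. We may therefore fix a sample and numbers $s_N\to\infty$ such that
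\[
\sum_{i,n}\|Z_n^i-Z_n\|_{L^1(\nu)}<\infty,\qquad
\sep\Big(\bigcup_{n\ge N}J_n^1,\ \bigcup_{n\ge N}J_n^2\Big)\ge s_N.
\]

For $c>0$ let $D_n=\{|Z_n|>c\}$ and $D_n^i=\{|Z_n^i|>c\}$. Since $\int_0^\infty\nu(D_n\triangle D_n^i)\,dc\le\|Z_n^i-Z_n\|_{L^1(\nu)}$, almost every $c$ satisfies
\[
\varepsilon_N:=\sum_{i}\sum_{n\ge N}\nu(D_n\triangle D_n^i)\longrightarrow0\qquad(N\to\infty).
\]
Fix such a $c$. For $L\ge N$ let $p_L=\nu\big(\bigcup_{N\le n<L}D_n\big)$ and $F^i=\bigcup_{N\le n<L}D_n^i$. Then $\nu(F^1\cap F^2)$ is within $\varepsilon_N$ of $p_L$, and $\nu(F^1)\nu(F^2)$ is within $\varepsilon_N$ of $p_L^2$. The events $F^1$ and $F^2$ depend on sets of sites at distance at least $s_N$, so
\[
p_L(1-p_L)\le\theta_N:=\alpha(s_N)+2\varepsilon_N\qquad\text{for all }L\ge N.
\]
Take $N$ so large that $\theta_N<\frac29$ and $\nu(D_n)<\frac13$ for all $n\ge N$. The sequence $(p_L)$ starts at $p_N=0$, grows in steps smaller than $\frac13$, and avoids $[\frac13,\frac23]$. It thus stays below $\frac13$, and so $p_L\le\frac32\theta_N$ for all $L$. It follows that $\nu\big(\bigcup_{n\ge N}D_n\big)\le\frac32\theta_N\to0$, that is, $\limsup|Z_n|\le c$ almost surely. Since $c$ can be taken arbitrarily small, \eqref{eq:as} follows.
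\end{proof}

\end{document}
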